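\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\f}{\boldsymbol{f}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\dd}{\mathrm{d}}

\title[Convexity of strip maps of small surfaces]{A short proof of convexity for strip maps of small surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu\'eritaud showed that strip deformations realize the arc complex of a hyperbolic thrice punctured sphere, or once punctured torus, as a convex hypersurface. We give a short proof, based on one formula for strip deformations in trace coordinates that is valid for both surfaces. The same proof covers tori with a cusp or a cone point.
\end{abstract}

\maketitle

\section{Introduction}

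Let $(S,g)$ be a compact orientable hyperbolic surface with nonempty geodesic boundary, and $\mathcal{T}$ its Teichm\"uller space. The \emph{arc complex} $\overline{X}$ has one simplex for each isotopy class of systems of disjoint, pairwise nonisotopic essential arcs in $S$. Maximal systems are called \emph{triangulations}. We write $X\subset\overline{X}$ for the union of the open simplices whose arcs cut $S$ into disks.

This note concerns a realization of $X$ in the tangent space $T_{[g]}\mathcal{T}$ when $S$ is \emph{small}, that is, a sphere with three boundary components or a torus with one. Following \cite{gue}, we call these the thrice punctured sphere and the once punctured torus. For both, $\dim\mathcal{T}=3$.

\subsection{The strip map}
Represent each arc $\alpha$ by a geodesic segment orthogonal to $\partial S$, and mark a point on it, the \emph{waist}. Attaching funnels to $S$ gives a complete surface $S'$, in which $\alpha$ extends to a complete geodesic. A \emph{strip of width $t$} is the part of $\HH$ between two lines at distance $t$. Open $S'$ along $\alpha$ and glue in such a strip, so that its shortest cross-section joins the two copies of the waist. This construction of Thurston \cite{thu} gives a path in $\mathcal{T}$, whose velocity at $t=0$ is denoted $\f(\alpha)$. Extending affinely over each simplex defines the \emph{strip map}
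$$\f:\overline{X}\longrightarrow T_{[g]}\mathcal{T}.$$

\subsection{Convex hypersurfaces}
Danciger, Gu\'eritaud and Kassel proved that, for any waists, $(s,\xi)\mapsto s\f(\xi)$ is a homeomorphism from $\mathbb{R}^{>0}\times X$ onto an open convex cone \cite[Theorem 1.5]{dgk}. They conjectured that suitable choices make $\f(X)$ a convex hypersurface. Gu\'eritaud \cite{gue} established this for small surfaces, in the following form.

Give every arc its midpoint as waist, with one exception: if $\alpha$ joins two distinct boundary components of the sphere, its waist is the point where it meets the arc joining the third component to itself.

\begin{theorem}[Gu\'eritaud]\label{thm:main}
Let $S$ be a thrice punctured sphere or a once punctured torus, with any metric $g\in\mathcal{T}$ and the waists above. Then $\f(X)$ is a convex hypersurface whose edges are salient as seen from the origin. Explicitly, for any two adjacent triangulations $(\alpha,\beta,\gamma)$ and $(\delta,\beta,\gamma)$, the vectors $\f(\alpha),\f(\beta),\f(\gamma)$ form a basis of $T_{[g]}\mathcal{T}$, and there are $A,B,C,D>0$ such that
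\begin{equation}\label{eq:goal}
A\f(\alpha)+D\f(\delta)=B\f(\beta)+C\f(\gamma)
\quad\text{and}\quad A+D<B+C.
\end{equation}
\end{theorem}

As in \cite{gue}, the explicit statement is the one to prove. Indeed, consider the function on the above cone that is homogeneous of degree one and equal to $1$ on $\f(X)$. It is piecewise linear, and \eqref{eq:goal} says that it has a concave bend along each wall. As $X$ contains no vertices, this function is locally concave everywhere, hence concave. We make no other use of \cite{dgk}.

The proof in \cite{gue} obtains the linear relation in \eqref{eq:goal} from an equivariant assignment of Killing fields to the tiles cut out by the four arcs. The assignment is constructed separately for each surface. The sphere requires a lemma on the bisectors of an orthic triangle, proved by minimizing a perimeter, and the torus requires a trigonometric estimate. Cone points take a third computation, and cusps a limiting argument.

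Here we compute the vectors themselves. The holonomy of a small surface is described by three involutions, and a strip deformation along $\alpha$, $\beta$ or $\gamma$ moves only one of them. It follows that in logarithmic trace coordinates, $\f(\alpha),\f(\beta),\f(\gamma)$ are explicit multiples of
$$(0,1,1),\qquad(1,0,1),\qquad(1,1,0)$$
(Lemma \ref{lem:strip}). The linear relation can then be read off, and the inequality is one application of the concavity of the square root. Cusps and cone points need no further computation (Theorem \ref{thm:sing}).

Several ingredients come from earlier work. The waists are those of \cite{gue}, so our coefficients are proportional to the ones found there. That paper also uses concavity in its estimates, and we borrow from it the remark that half-turns exchange the normal vectors to the boundary. The three involutions and the trace coordinates are classical; see \cite{gol}. Charette, Drumm and Goldman study the lengthening deformations of both surfaces using the length variations of three curves as coordinates \cite{cdg1,cdg2}, and in \cite{cdg2} they compute these variations by deforming the involutions. The derivative of the trace identity \eqref{eq:trace} below is the main tool of \cite{gue2}.

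\subsection{Plan}
Section \ref{sec:background} sets up the coordinates and proves the common formula. The sphere is treated in Section \ref{sec:sphere} and the torus in Section \ref{sec:torus}.

\section{Background and a formula for the strip map}\label{sec:background}

\subsection{Arc complexes of small surfaces}\label{sec:arcs}
The sphere has four triangulations: a central one, whose arcs join distinct boundary components, and its three neighbors. Every adjacent pair includes the central one. Since the claim of Theorem \ref{thm:main} is symmetric in $\alpha$ and $\delta$, we assume that $(\alpha,\beta,\gamma)$ is central. On the torus, $(\alpha,\beta,\gamma)$ is an arbitrary triangulation.

In both cases $\alpha,\beta,\gamma$ cut $S'$ into two hyperideal triangles, each bounded by all three arcs. These triangles are exchanged by an isometric involution $\iota$ preserving each of the arcs. On the sphere, $\iota$ is the reflection fixing them pointwise. On the torus, it is the hyperelliptic involution, which fixes their midpoints. The arcs $\alpha$ and $\delta$ are the two diagonals of the quadrilateral $S\smallsetminus(\beta\cup\gamma)$, so $\iota$ also preserves $\delta$. Hence the point $\alpha\cap\delta$ is the waist of both $\alpha$ and $\delta$, and on the sphere these two arcs are orthogonal.

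\subsection{Lorentzian geometry}
We view $\HH$ as the upper sheet of the hyperboloid $\langle v|v\rangle=-1$ in $\mathbb{R}^{2,1}$. A spacelike vector $u$ is \emph{normal} to the line $u^\perp\cap\HH$. The lines perpendicular to a given line are those whose normals lie in the plane it spans. The number $-\langle v|v'\rangle$ is the hyperbolic cosine of the distance between two points $v,v'\in\HH$, or between two disjoint lines whose unit normals $v,v'$ point away from each other.

If $\tau_t$ is the translation of length $t$ along a line with normal $u$, then
\begin{equation}\label{eq:det}
\left.\frac{\dd}{\dd t}\right|_{t=0}\langle\tau_tv|v'\rangle=\pm\frac{\det(u,v,v')}{\Vert u\Vert}
\qquad\text{for all }v,v'\in\mathbb{R}^{2,1}.
\end{equation}
It suffices to check this for $u=(1,0,0)$, where the derivative of $\tau_tv$ is $\pm(0,v_3,v_2)$. We shall not need to track the sign, because \emph{inserting a strip into $\HH$ decreases no distance}: collapsing the strip along the curves equidistant from its shortest cross-section is a $1$-Lipschitz map.

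\subsection{Three involutions}
Lift one of the two triangles to $\Theta\subset\HH$, and call its sides $\alpha,\beta,\gamma$ again. Let $\sigma_\alpha$ be the lift of $\iota$ taking $\Theta$ to its neighbor across $\alpha$. We record it by a vector $e_\alpha$ with $\langle e_\alpha|e_\alpha\rangle=\varepsilon$, as follows.
\begin{itemize}
\item On the sphere, $\sigma_\alpha$ is the reflection in $\alpha$. We let $e_\alpha$ be the unit normal to $\alpha$ pointing out of $\Theta$, and $\varepsilon=1$.
\item On the torus, $\sigma_\alpha$ is the half-turn about the waist of $\alpha$. We let $e_\alpha\in\HH$ be this waist, and $\varepsilon=-1$.
\end{itemize}
Define $\sigma_\beta,\sigma_\gamma,e_\beta,e_\gamma$ likewise, and put
$$x=-\langle e_\beta|e_\gamma\rangle,\quad y=-\langle e_\gamma|e_\alpha\rangle,\quad z=-\langle e_\alpha|e_\beta\rangle,\quad \Delta=|\det(e_\alpha,e_\beta,e_\gamma)|.$$
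Then $x,y,z>1$. Also $\Delta>0$: the three sides of $\Theta$ have no common perpendicular, and the three waists are not collinear, since no line crosses all three sides.

The product $\sigma_\beta\sigma_\gamma$ is a deck transformation, of translation length $2\operatorname{arccosh}x$. Thus $x$ is half the trace of a closed curve, and in particular a smooth function on $\mathcal{T}$; so are $y$ and $z$. For $V\in T_{[g]}\mathcal{T}$ we write
$$[V]=\frac{2}{\Delta}\left(\frac{\dd x(V)}{x},\ \frac{\dd y(V)}{y},\ \frac{\dd z(V)}{z}\right)\in\mathbb{R}^3.$$

\subsection{The formula}
Call \emph{axis} of a side of $\Theta$ the line perpendicular to it at its waist.

\begin{lemma}\label{lem:axis}
The vector $u=ye_\beta-ze_\gamma$ is normal to the axis of $\alpha$.
\end{lemma}

\begin{proof}
Any normal to the axis is orthogonal to $e_\alpha$, and $u$ spans $e_\alpha^\perp\cap\operatorname{span}(e_\beta,e_\gamma)$. So it is enough to find a normal in $\operatorname{span}(e_\beta,e_\gamma)$.

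On the sphere, the axis is a lift of $\delta$. It is perpendicular to the lift of $\partial S$ that joins $\beta$ to $\gamma$, and this line spans the same plane as $e_\beta,e_\gamma$.

On the torus, let $P,Q,R$ be the outward unit normals to the lifts of $\partial S$ that truncate $\Theta$ opposite $\alpha,\beta,\gamma$ respectively (Figure \ref{fig:flip}). The half-turn $\sigma_\gamma$ exchanges $P$ and $Q$, so $P+Q\in\mathbb{R}e_\gamma$. Likewise $P+R\in\mathbb{R}e_\beta$, hence $Q-R\in\operatorname{span}(e_\beta,e_\gamma)$. The nonzero vector $Q-R$ lies in the plane spanned by $\alpha$, and is orthogonal to $e_\alpha$ because $\sigma_\alpha$ negates it. It is therefore tangent to $\alpha$ at the waist, that is, normal to the axis.
\end{proof}

Let $w_\alpha=\Vert u\Vert>0$, and define $w_\beta,w_\gamma$ by cyclic permutation:
\begin{equation}\label{eq:w}
\begin{aligned}
w_\alpha^2&=2xyz+\varepsilon(y^2+z^2),\\
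w_\beta^2&=2xyz+\varepsilon(z^2+x^2),\\
w_\gamma^2&=2xyz+\varepsilon(x^2+y^2).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:strip}
On both surfaces,
$$[w_\alpha\f(\alpha)]=(0,1,1),\qquad[w_\beta\f(\beta)]=(1,0,1),\qquad[w_\gamma\f(\gamma)]=(1,1,0).$$
\end{lemma}

\begin{proof}
By symmetry we need only treat $\alpha$. Let $\tau_t$ be the translation of length $t$ along its axis, directed out of $\Theta$. Insert a strip of width $t$ along $\alpha$ and develop the new surface, keeping $\Theta$ fixed. Of the three neighboring lifts of the other triangle, $\sigma_\beta\Theta$ and $\sigma_\gamma\Theta$ stay in place, while $\sigma_\alpha\Theta$ is moved by $\tau_t$. So the holonomy changes by substituting $\tau_t\sigma_\alpha$ for $\sigma_\alpha$ in the products $\sigma_\alpha\sigma_\beta$ and $\sigma_\alpha\sigma_\gamma$. Since $\sigma_\alpha$ reverses the axis,
$$\tau_t\sigma_\alpha=\tau_{t/2}\,\sigma_\alpha\,\tau_{t/2}^{-1}.$$
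In other words, $e_\alpha$ becomes $\tau_{t/2}e_\alpha$ while $e_\beta,e_\gamma$ are unchanged. Thus $\dot x=0$. As $\dot y,\dot z\geq0$, formula \eqref{eq:det} and Lemma \ref{lem:axis} give
\[
\dot y=\frac{|\det(u,e_\alpha,e_\gamma)|}{2w_\alpha}=\frac{y\Delta}{2w_\alpha},\qquad
\dot z=\frac{|\det(u,e_\alpha,e_\beta)|}{2w_\alpha}=\frac{z\Delta}{2w_\alpha}.\qedhere
\]
\end{proof}

These three triples are linearly independent. Hence $\f(\alpha),\f(\beta),\f(\gamma)$ form a basis of $T_{[g]}\mathcal{T}$, and $V\mapsto[V]$ is an isomorphism. It remains to compute $[\f(\delta)]$ and to compare it with
\begin{equation}\label{eq:211}
[w_\beta\f(\beta)+w_\gamma\f(\gamma)]=(2,1,1).
\end{equation}

\section{Proof of Theorem \ref{thm:main} for the thrice punctured sphere}\label{sec:sphere}

The arc $\delta$ meets $\alpha$ orthogonally at its waist, and separates $\beta$ from $\gamma$ in $\Theta$. After a strip of width $t$ is inserted along $\delta$, the surface is therefore the double of the triangle with sides $\alpha,\tau_t\beta,\gamma$, where $\tau_t$ is now a translation along the line $\alpha$. Since $\tau_t$ fixes $e_\alpha$, we have $\dot y=\dot z=0$, and \eqref{eq:det} gives $\dot x=\Delta$. Thus $[x\f(\delta)]=(2,0,0)$. By Lemma \ref{lem:strip} and \eqref{eq:211},
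$$w_\alpha\f(\alpha)+x\f(\delta)=w_\beta\f(\beta)+w_\gamma\f(\gamma).$$
Put $p=2xyz+z^2$ and $q=2xyz+y^2$, so that $p+q>w_\alpha^2$. By concavity of the square root,
$$w_\beta+w_\gamma=\sqrt{x^2+p}+\sqrt{x^2+q}\ \geq\ x+\sqrt{x^2+p+q}\ >\ x+w_\alpha.$$
This is \eqref{eq:goal}. \qed

\section{Proof of Theorem \ref{thm:main} for the once punctured torus}\label{sec:torus}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[black!10] (0,0)--(5,0)--(6,2.4)--cycle;
\draw (0,0)--(5,0)--(6,2.4)--(1,2.4)--cycle;
\draw (0,0)--(6,2.4);
\draw[dashed] (5,0)--(1,2.4);
\fill (3,1.2) circle (1.5pt) node[above=2pt] {$e_\alpha$};
\fill (5.5,1.2) circle (1.5pt) node[right] {$e_\beta$};
\fill (2.5,0) circle (1.5pt) node[below] {$e_\gamma$};
\fill (3.5,2.4) circle (1.5pt) node[above] {$\sigma_\alpha e_\gamma$};
\node[below right] at (5,0) {$P$};
\node[below left] at (0,0) {$Q$};
\node[above right] at (6,2.4) {$R$};
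\node[above left] at (1,2.4) {$\sigma_\alpha P$};
\node at (1.4,0.8) {$\alpha$};
\node at (1.7,1.7) {$\delta$};
\node at (2.9,0.5) {$\Theta$};
\end{tikzpicture}
\caption{The quadrilateral $\Theta\cup\sigma_\alpha\Theta$ in the projective model.}
\label{fig:flip}
\end{figure}

\subsection{Loxodromic commutator}\label{sec:loxo}
This time Lemma \ref{lem:strip} applies also to the triangulation $(\delta,\beta,\gamma)$. The diagonal $\delta$ cuts off from $\Theta\cup\sigma_\alpha\Theta$ a triangle whose waists are
$$e_\alpha,\qquad e_\beta,\qquad\sigma_\alpha e_\gamma=2ye_\alpha-e_\gamma$$
(Figure \ref{fig:flip}). For this triangle $y$, $z$ and $\Delta$ are unchanged, while $x$ is replaced by $x'=-\langle e_\beta|\sigma_\alpha e_\gamma\rangle>1$. Expanding, we recover the classical trace identity, valid throughout $\mathcal{T}$:
\begin{equation}\label{eq:trace}
x+x'=2yz.
\end{equation}
Let $w_\delta=\sqrt{2x'yz-y^2-z^2}$. By Lemma \ref{lem:strip}, the deformation $w_\delta\f(\delta)$ has $\dot x'=0$ and $\dot y/y=\dot z/z=\Delta/2$, hence $\dot x=2yz\Delta$ by \eqref{eq:trace}. Setting
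$$\mu=\frac{x}{2yz},\qquad 1-\mu=\frac{x'}{2yz},$$
we get $0<\mu<1$ and $[w_\delta\f(\delta)]=(2/\mu,1,1)$. By Lemma \ref{lem:strip} and \eqref{eq:211},
$$(1-\mu)w_\alpha\f(\alpha)+\mu w_\delta\f(\delta)=w_\beta\f(\beta)+w_\gamma\f(\gamma).$$
Now \eqref{eq:w} and \eqref{eq:trace} give $w_\beta^2=xx'-z^2$ and $w_\gamma^2=xx'-y^2$, so
$$(1-\mu)w_\alpha^2+\mu w_\delta^2=2xx'-y^2-z^2=w_\beta^2+w_\gamma^2.$$
By concavity of the square root,
$$(1-\mu)w_\alpha+\mu w_\delta\ \leq\ \sqrt{w_\beta^2+w_\gamma^2}\ <\ w_\beta+w_\gamma.$$
This is \eqref{eq:goal}, and Theorem \ref{thm:main} is proved. \qed

\subsection{Elliptic or parabolic commutator}
Replace the boundary of the torus by a cusp, or by a cone point of angle in $(0,2\pi)$. We recall the setting from \cite[\S4]{gue}. The metrics of all three kinds together form a smooth $3$-manifold, an open subset of the character variety \cite[\S2]{gue2}, which now plays the role of $\mathcal{T}$. Arcs are geodesics from the puncture to itself, and the waist of an arc is the point of its interior fixed by $\iota$. Strips are inserted outside a small neighborhood of the puncture; this determines the new holonomy, hence $\f$.

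\begin{theorem}[Gu\'eritaud]\label{thm:sing}
On a torus with a cusp or a cone point, any two adjacent triangulations satisfy the conclusion of Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
The boundary was used only to supply the vectors $P,Q,R$ of Lemma \ref{lem:axis}. What was needed is that the two vectors at the ends of each side of $\Theta$ span the plane of that side, and are exchanged by its half-turn. For a cone point, take the vertices of $\Theta$ in $\HH$. For a cusp, fix a horoball neighborhood of it, which is $\iota$-invariant, and take the lightlike vectors representing its lifts at the three ideal vertices of $\Theta$. The rest of Sections \ref{sec:background} and \ref{sec:loxo} applies unchanged.
\end{proof}

\end{document}
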